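\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb}
\def\eq#1{{Eq.~(\ref{#1})}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Holographic Gravity: The Derivative Expansion to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Padmanabhan proposed that the Lagrangian of semiclassical gravity has the holographic form $L=Q^{abcd}R_{abcd}$, where $Q^{abcd}$ has the symmetries of the curvature tensor and is identically divergence-free, and that the derivative expansion of $Q^{abcd}$ then fixes the theory. Known uniqueness results exclude covariant derivatives of the curvature from the outset. I allow any number of them, as well as parity violating terms, and prove the following.
(i) If the form of $Q^{abcd}$ does not depend on the dimension, the expansion gives the Lanczos-Lovelock Lagrangians, and nothing else, to all orders.
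(ii) In each fixed dimension $D\geq3$, the tensor $Q^{abcd}$ agrees with a Lovelock tensor through degree $\lfloor (D-1)/2\rfloor$ in the curvature, around flat or (anti) de Sitter spacetime, however many derivatives act on each factor. In flat spacetime all vertices with at most $\lfloor (D+3)/2\rfloor$ gravitons are therefore those of Lovelock gravity.
(iii) The same postulate excludes non-minimal couplings to matter, through one degree less.
The proof turns an integrability condition of the postulate into a matrix identity which can be solved completely. A restriction on the degree is unavoidable: other solutions exist for every fixed $D\geq5$.
\end{abstract}

\section{What else could the holographic Lagrangian be?}

A principle which is meant to select the quantum corrections to gravity is useful only if we know what it rules out. I will first describe what has been established about one such principle and which questions remain.

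The proposal of ref.~\cite{paddy} is to consider Lagrangians of the form
\begin{equation}
L=Q^{abcd}R_{abcd};\qquad \nabla_aQ^{abcd}=0 .
\label{post}
\end{equation}
Here $Q^{abcd}$ is built locally from the metric and has all the algebraic symmetries of the curvature tensor, including the cyclic identity. Its divergence is required to vanish for \textit{every} metric. This condition produces the separation
\begin{equation}
\sqrt{-g}\,L=2\partial_c\left[\sqrt{-g}\,Q_a{}^{bcd}\Gamma^a_{bd}\right]+2\sqrt{-g}\,Q_a{}^{bcd}\Gamma^a_{dk}\Gamma^k_{bc}
\label{split}
\end{equation}
into holographically related surface and bulk terms \cite{paddy,ayan}. Tensors of the same kind define the entropy functional of null surfaces in ref.~\cite{aseem}. The known solutions are
\begin{equation}
Q_{(m)}{}^{ab}{}_{cd}=\frac{1}{2^m}\,\delta^{ab\,a_2b_2\cdots a_mb_m}_{cd\,c_2d_2\cdots c_md_m}\,R^{c_2d_2}{}_{a_2b_2}\cdots R^{c_md_m}{}_{a_mb_m},\qquad 1\leq m\leq D/2,
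\label{qm}
\end{equation}
which are conserved by the Bianchi identity. I will call their linear combinations, with constant coefficients, \textit{Lovelock tensors}. They give the Lanczos-Lovelock Lagrangians \cite{love}, with $m=1$ and $m=2$ the Einstein-Hilbert and Gauss-Bonnet terms. (For a review, see ref.~\cite{review}.) To conclude that \eq{post} determines the theory we need the converse, and this raises four issues.

\subsection{Derivatives of the curvature}
\label{sss:der}

The expansions in refs.~\cite{paddy,ayan} explicitly allow $Q^{abcd}$ to contain $\nabla R$, as they must in an effective theory. But the terms which are worked out there are algebraic in the curvature. The later uniqueness results that I know of keep this restriction. A closely related condition on $\partial L/\partial R_{abcd}$ selects Lovelock gravity among Lagrangians without derivatives of the curvature \cite{exir,pons}. Navarro \cite{navarro} treats conserved tensors of arbitrary rank which contain at most second derivatives of the metric, and Labbi \cite{labbi} classifies conserved double forms linear in the curvature. Lovelock's own theorem, which concerns tensors with two indices, has recently been extended to third derivatives of the metric \cite{third}. None of these results tells us whether terms like $\Box R$ or $\nabla R\,\nabla R$ can occur in $Q^{abcd}$.

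\subsection{Abundance of solutions near flat spacetime}
\label{sss:flat}

One cannot exclude such terms by looking at the divergence to lowest order. For example, $\Box^kQ_{(2)}^{abcd}$ is conserved to first order in the curvature for every $k$. Its divergence is quadratic, and one might hope to cancel it with quadratic terms in $Q^{abcd}$, and so on. There are similar candidates at higher degrees, with arbitrarily many derivatives. \textit{Any obstruction must come from the nonlinear structure of the theory}, and it must dispose of infinitely many candidates at once.

\subsection{Gravity's coupling to matter}
\label{sss:matter}

The identity in \eq{split} holds whatever $Q^{abcd}$ is made of, as long as it is conserved. We can therefore let it depend on matter fields and their derivatives. (The corresponding question for the Palatini formulation was raised in ref.~\cite{exir}.) Is minimal coupling an independent assumption of the holographic approach, or does it follow from the postulate?

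\subsection{Does the dimension of spacetime matter?}
\label{sss:dim}

The tensors in \eq{qm} are written without reference to the value of $D$. In a fixed dimension there are additional identities among curvature polynomials, and we can also use the alternating tensor. Uniqueness for formulas valid in all dimensions and uniqueness in one given dimension are thus different statements. We shall see that the first is true, while the second holds up to a degree which grows with $D$ and, for $D\geq5$, eventually fails.

\section{Lovelock gravity from the holographic postulate}
\label{sss:main}

I will now state the result and derive it from two algebraic lemmas, which are proved in Sec.~\ref{sss:alg}.

By a \textit{local tensor} I mean one whose components in an orthonormal frame are smooth functions of finitely many of the tensors $R_{abcd},\nabla_eR_{abcd},\dots$, covariant under the connected Lorentz group. Polynomiality and parity invariance are not assumed, and the signature plays no role. Fix a constant $\kappa$ and put
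\begin{equation}
(\cR_0)_{abcd}=R_{abcd}-\kappa\,(g_{ac}g_{bd}-g_{ad}g_{bc}).
\end{equation}
The functions need only be defined near the values which their arguments take in the spacetime of constant curvature $\kappa$. In the Taylor expansion about these values, each of $\cR_0,\nabla R,\nabla\nabla R,\dots$ has \textit{degree} one. The symbol $O(\cR^j)$ denotes a tensor whose expansion has no terms of degree less than $j$.

\medskip
\noindent\textbf{Theorem.} \textit{Let $D\geq3$ and $n=\lfloor(D-1)/2\rfloor$. Let $Q^{abcd}$ be a local tensor with the symmetries of the curvature tensor, such that $\nabla_aQ^{abcd}=0$ for every metric.}

\textit{(A) There are constants $c_m$ such that}
\begin{equation}
Q^{abcd}=\sum_{1\leq m\leq D/2}c_m\,Q_{(m)}^{abcd}+O(\cR^{n+1}).
\label{main}
\end{equation}

\textit{(B) Suppose $Q^{abcd}$ is also allowed to depend smoothly on tensor matter fields and finitely many of their derivatives, and is conserved for all configurations of these fields. Then \eq{main} holds with remainder $O(\cR^{n})$, and the $c_m$ are still constants.}

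\textit{(C) Suppose $Q^{abcd}$, with or without matter, is a finite sum of contractions formed with the metric, with coefficients independent of $D$, and is conserved in arbitrarily large dimensions. Then it is exactly a Lovelock tensor, with the same $c_m$ in every dimension.}
\medskip

Since $Q_{(m)}$ has degree at most $m-1\leq n$, the range in (A) includes the whole Lovelock series. The range in (B) includes every term of that series which contributes to the field equations, that is, $m\leq n$.

\subsection{The independent variables}

Because of the Bianchi and Ricci identities, the tensors $\nabla^kR$ cannot be varied independently, so we need better variables. For two vectors $u,v$ define
\begin{equation}
B^{abcd}(u,v)=(u^av^b-v^au^b)(u^cv^d-v^cu^d).
\end{equation}
Let $V_k$ be the linear span of the tensors $\xi^{\otimes k}\otimes B(\xi,v)$. This is the space of possible values of the $k$-th derivative of the \textit{linearised} curvature tensor, as one sees by taking $h_{ab}=v_av_b(\xi\cdot x)^{k+2}$. In particular $V_0$ consists of all tensors with the symmetries of the curvature. Equivalently, such a tensor vanishes if its contraction with $u^av^bu^cv^d$ vanishes for all $u,v$.

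For $k\geq1$ let $\cR_k$ be the covariant projection of $\nabla^kR$ onto $V_k$. I will use the classical jet isomorphism theorem (see refs.~\cite{epstein,jets}) in the following form. \textit{At a given event the tensors $\cR_0,\cR_1,\dots,\cR_K$ can be assigned arbitrary, independent values in $V_0,V_1,\dots,V_K$, and $\nabla^kR-\cR_k$ is, for $k\geq1$, a polynomial in $\cR_0,\dots,\cR_{k-2}$.} (The Taylor coefficients of order $k+2$ of the metric in normal coordinates correspond bijectively to $V_k$ at the linear level, and the nonlinear corrections involve only lower coefficients.) It follows that
\begin{equation}
\nabla_e\cR_k=(\cR_{k+1})_e+N_{k,e}(\cR_0,\dots,\cR_{k-1}),
\label{nabr}
\end{equation}
where $(\cR_{k+1})_e$ means that the first derivative index is set equal to $e$. The polynomial $N_{k,e}$ has no constant term, since all the $\cR_j$ vanish identically in the spacetime of constant curvature $\kappa$.

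Denote the matter fields collectively by $\phi$ and their symmetrised $k$-th covariant derivatives by $\phi_k$. These are further independent variables, to which I assign degree zero. The Ricci identity gives
\begin{equation}
\nabla_e\phi_k=(\phi_{k+1})_e+N'_{k,e},
\label{nabphi}
\end{equation}
with $N'_{k,e}$ a polynomial in $\phi_0,\dots,\phi_{k-1}$ and the $\cR_j$. We can now regard $Q^{abcd}$ as a function of the $\cR_k$ and $\phi_k$, and its conservation as an identity in independent variables.

\subsection{Two conditions on the highest derivative}

The first condition comes from taking a second divergence. Conservation implies $[\nabla_a,\nabla_b]Q^{abcd}=0$. When we expand the commutator, the two terms containing the Ricci tensor vanish by antisymmetry, leaving $R^c{}_{eab}Q^{abed}+R^d{}_{eab}Q^{abce}=0$. In other words, $Q^{ceab}R^d{}_{eab}$ is symmetric in $c,d$. The constant curvature part of $R$ contributes a multiple of the trace $Q^{ced}{}_e$, which is symmetric in any case. Hence
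\begin{equation}
Q^{ceab}(\cR_0)^d{}_{eab}=Q^{deab}(\cR_0)^c{}_{eab}.
\label{integ}
\end{equation}
\textit{No derivative acts on $Q$ in this equation.} It therefore holds separately for the part $Q_r$ of each degree $r$, and it remains true if we differentiate $Q$ with respect to any variable other than $\cR_0$.

The second condition is the familiar one on the highest derivative in a conserved tensor (see ref.~\cite{love} and Lemma 9 of ref.~\cite{ap}). By the chain rule,
\begin{align}
0={}&\sum_k\frac{\partial Q^{abcd}}{\partial\cR_k}\cdot\big[(\cR_{k+1})_a+N_{k,a}\big]\nonumber\\
&+\sum_k\frac{\partial Q^{abcd}}{\partial\phi_k}\cdot\big[(\phi_{k+1})_a+N'_{k,a}\big].
\label{chain}
\end{align}
None of these operations lowers the degree. If the expansion of $Q$ begins with $Q_r$, the part of \eq{chain} of degree $r$ is therefore an equation of the same form for $Q_r$ alone, with $N$ replaced by its linear part and $N'$ by its part of degree zero.

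Suppose $Q_r$ depends on $\phi_0,\dots,\phi_K$ and on no higher derivative of the matter fields. The variable $\phi_{K+1}$ then enters this equation through a single term, which must vanish by itself. Choosing $\phi_{K+1}=\xi^{\otimes(K+1)}\otimes\chi$, with $\chi$ an arbitrary value of the field, we get
\begin{equation}
\xi_aq^{abcd}=0,\qquad q\equiv\frac{\partial Q_r}{\partial\phi_K}\cdot\big[\xi^{\otimes K}\otimes\chi\big].
\label{symphi}
\end{equation}
Suppose instead that $Q_r$ is independent of matter and depends on $\cR_0,\dots,\cR_K$. The same argument, with $\cR_{K+1}=\xi^{\otimes(K+1)}\otimes B(\xi,v)$, gives
\begin{equation}
\xi_aq^{abcd}=0,\qquad q\equiv\frac{\partial Q_r}{\partial\cR_K}\cdot\big[\xi^{\otimes K}\otimes B(\xi,v)\big].
\label{symr}
\end{equation}

In \eq{symphi}, and in \eq{symr} when $K\geq1$, the tensor $q$ inherits \eq{integ}. The central fact is that the two conditions cannot be met together at low degree.

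\medskip
\noindent\textbf{Lemma 1.} \textit{Let $\xi\neq0$ be a fixed vector, and let $q(\cR_0)$ be a polynomial map from $V_0$ to $V_0$ of degree less than $n$. If $q$ satisfies \eq{integ} and $\xi_aq^{abcd}=0$, then $q=0$.}
\medskip

I stress that $q$ is not assumed to be covariant. All the other variables can thus be frozen at arbitrary values, which is why the number of derivatives does not matter. For $K=0$, differentiating \eq{integ} with respect to $\cR_0$ produces an additional term, so Lemma 1 does not apply. This is how the Lovelock tensors survive, and that case is covered by a statement of classical type.

\medskip
\noindent\textbf{Lemma 2.} \textit{Let $Q_r$ be a covariant homogeneous polynomial map of degree $r$ from $V_0$ to $V_0$ which satisfies \eq{symr} with $K=0$ for all $\xi,v$. If $2r+2>D$ it vanishes. Otherwise it is a constant multiple of $Q_{(r+1)}$, evaluated with $\cR_0$ in place of $R$.}

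\subsection{Derivation of the theorem}

Let the expansion of $Q$ begin with $Q_r$, where $r\leq n$ in case (A) and $r<n$ in case (B).

In case (B), the tensor $q$ in \eq{symphi} has degree at most $r<n$ in $\cR_0$, so it vanishes by Lemma 1. The tensors $\xi^{\otimes K}\otimes\chi$ span the values of $\phi_K$. Hence $Q_r$ is independent of $\phi_K$. Repeating the argument, down to and including $K=0$, removes all dependence on matter.

In both cases we now have a polynomial in $\cR_0,\dots,\cR_K$. If $K\geq1$, the tensor $q$ in \eq{symr} has degree at most $r-1<n$ in $\cR_0$ and again vanishes. By the definition of $V_K$, the polynomial $Q_r$ is independent of $\cR_K$. Repeating this, we find that it depends on $\cR_0$ alone and is given by Lemma 2.

A contraction of a generalised Kronecker delta is a multiple of a shorter one. So $Q_{(r+1)}$, evaluated on $\cR_0$, is a linear combination of $Q_{(1)},\dots,Q_{(r+1)}$ and is exactly conserved. Subtracting the appropriate multiple from $Q$ leaves a conserved tensor whose expansion begins at a higher degree. Induction on $r$ proves (A) and (B).

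For (C), take $\kappa=0$ and choose a dimension $D$ in which $Q$ is conserved and for which $n$ exceeds the degree of $Q$. By (B), $Q$ is a Lovelock tensor in that dimension. Now evaluate this equality on the product of a spacetime of lower dimension with a flat factor, with the matter fields and the four free indices along the first factor. Both sides reduce to the same formulas in the lower dimension, so the equality holds there as well. Since $D$ can be taken arbitrarily large, and the $Q_{(m)}$ which occur are linearly independent for large $D$, the same constants serve in all dimensions. This completes the derivation.\footnote{The argument can also be applied to $Q$ itself, using \eq{chain} without truncation. It shows that if $Q$ is a polynomial of degree less than $n$ in $\cR_0$, then it is \textit{exactly} a Lovelock tensor, even if we allow an arbitrary smooth dependence on all values of $\cR_1,\cR_2,\dots$ and the matter fields.}

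\medskip
We can now answer the questions of the last section. In what follows $\kappa=0$.

\begin{itemize}
\item
Consider a formal derivative expansion of a purely metric $Q$ (Sec.~\ref{sss:der}), in which $\cR_k$ counts as $k+2$ derivatives. Terms with different numbers $w$ of derivatives scale differently under $g_{ab}\to\lambda g_{ab}$ and are conserved separately. By (C), an expansion whose form is independent of $D$ \textit{is the Lovelock series to all orders}.

\item
In a fixed dimension, \textit{every term with $w\leq D+1$ is a Lovelock tensor}. Indeed, for $w\leq2n+2$ the remainder in \eq{main} can only be a polynomial of degree $n+1$ in $\cR_0$, and this vanishes by Lemma 2. For odd $D$ we have $2n+2=D+1$. For even $D$ we have $2n+2=D$, and there are no terms with odd $w$, since both $g_{ab}$ and the alternating tensor have an even number of indices. In particular, the four-derivative term following those found in ref.~\cite{paddy} is a multiple of $Q_{(3)}$ for $D\geq6$ and is zero for $D=3,4,5$.

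\item
None of the tensors $\Box^kQ_{(2)}$ with $k\geq1$ and $D\geq4$ has a conserved nonlinear completion (Sec.~\ref{sss:flat}). More generally, put $g_{ab}=\eta_{ab}+\varepsilon h_{ab}$. The remainder in \eq{main} is conserved, so \eq{split} applies to it, and its bulk term is $O(\varepsilon^{n+3})$. Hence \textit{all vertices with at most $n+2=\lfloor(D+3)/2\rfloor$ gravitons are those of a Lovelock theory, to all orders in the momenta}. This covers the propagator and the cubic vertex for every $D\geq3$, and the quartic vertex for $D\geq5$.

\item
This places a limit on the analogy with string theory, which rests on the Gauss-Bonnet term \cite{zw}. By \eq{split}, the $m$-th Lovelock Lagrangian has $2m$ derivatives and only has vertices with at least $m+1$ legs. So for $D\geq5$ and $c_1\neq0$, the tree level four-graviton amplitude of a purely metric theory obeying \eq{post} has no term of degree higher than six in the momenta. The type II amplitude contains a term of degree eight, proportional to $\zeta(3)\alpha'^3$ \cite{gw}. No such Lagrangian can reproduce it, even after a field redefinition.

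\item
Minimal coupling is a consequence of the postulate, within the range of (B) and exactly in the setting of (C) (Sec.~\ref{sss:matter}). For example, a scalar multiple $f(\phi)Q_{(m)}$, with $m\leq n$ and $f$ not constant, cannot be made conserved by adding terms containing derivatives of $\phi$ or of the curvature.
\end{itemize}

The remaining question, about fixed dimension (Sec.~\ref{sss:dim}), is taken up in Sec.~\ref{sss:exotic}.

\section{Algebraic structure behind the uniqueness}
\label{sss:alg}

Lemma 1 holds because \eq{integ}, when evaluated on sums of the tensors $B(u,v)$, becomes an identity among matrices of rank one. I will first carry out this reduction, then solve the identity, and finally prove Lemma 2.

\subsection{Reduction to a matrix identity}

Both hypotheses of Lemma 1 hold separately for each homogeneous part of $q$. So let $q$ be homogeneous of degree $s<n$, and let $\hat q$ be the associated symmetric multilinear map. Take $s+1$ pairs of vectors and put
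\begin{equation}
B_j=B(u_j,v_j),\qquad q_j=\hat q(B_0,\dots,B_{j-1},B_{j+1},\dots,B_s),\qquad j=0,\dots,s.
\end{equation}
Substitute $\cR_0=\sum_jt_jB_j$ in \eq{integ}. The coefficient of $t_0t_1\cdots t_s$ tells us that $\sum_jq_j^{ceab}(B_j)^d{}_{eab}$ is symmetric in $c,d$. Define the symmetric tensors
\begin{equation}
(P_{u_j})^{ca}=q_j^{cbad}\,(v_j)_b(v_j)_d,\qquad (P_{v_j})^{ca}=q_j^{cbad}\,(u_j)_b(u_j)_d .
\label{pdef}
\end{equation}
The symmetries of $q_j$ give
\begin{equation}
q_j^{ceab}(B_j)^d{}_{eab}=2\left[(P_{u_j}u_j)^cu_j^d+(P_{v_j}v_j)^cv_j^d\right].
\end{equation}

Now list all the $u_j,v_j$ as $y_\alpha$, with $\alpha=1,\dots,N$ and
\begin{equation}
N=2s+2\leq D-1 .
\label{nbound}
\end{equation}
Write $y^\dagger$ for the row vector obtained by lowering the index of $y$, and put $A_\alpha=y_\alpha y_\alpha^\dagger$. The symmetry condition says that $\sum P_\alpha A_\alpha$ equals its adjoint. We have thus obtained
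\begin{equation}
\sum_\alpha A_\alpha P_\alpha=\sum_\alpha P_\alpha A_\alpha,\qquad P_\alpha\xi=0,\qquad P_\alpha\ \text{independent of}\ y_\alpha .
\label{fi}
\end{equation}
I will show that \eq{fi} forces all the $P_\alpha$ to vanish. This proves Lemma 1: by \eq{pdef}, $q_0$ then has zero contraction with $u^av^bu^cv^d$, so $q_0=0$, and the tensors $B(u,v)$ span $V_0$.

\subsection{Solving the identity}

From here on the components of the $y_\alpha$ are indeterminates, and all scalars and matrices are rational functions of them. By \eq{nbound}, the vectors $\xi,y_1,\dots,y_N$ are linearly independent over this field of functions.

\medskip
\noindent\textit{Step 1: the general solution.} Let $J$ be a set of labels, and suppose that
\begin{equation}
\sum_{\alpha\in J}A_\alpha F_\alpha=\sum_{\beta\in J}E_\beta A_\beta ,
\label{ef}
\end{equation}
where the matrices $E_\alpha,F_\alpha$ depend only on the vectors with labels in $J\setminus\{\alpha\}$. I claim that
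\begin{equation}
F_\alpha=\lambda_\alpha\mathbf{1}+\sum_{\beta\neq\alpha}X_{\alpha\beta}A_\beta,\qquad
E_\beta=\lambda_\beta\mathbf{1}+\sum_{\alpha\neq\beta}A_\alpha X_{\alpha\beta},
\label{std}
\end{equation}
with scalars $\lambda_\alpha$ and matrices $X_{\alpha\beta}$, where $X_{\alpha\beta}$ depends only on the vectors with labels in $J\setminus\{\alpha,\beta\}$. (Expressions of this form are the ``standard solutions'' of the theory of functional identities in rings \cite{bcm,bs}. We need a version for symmetric matrices of rank one, which I prove directly.)

The left side of \eq{ef} has its columns in the span of the $y_\alpha$, and the right side has its rows in the span of the $y_\beta^\dagger$. Their common value is therefore $\sum M_{\alpha\beta}\,y_\alpha y_\beta^\dagger$ with unique scalars $M_{\alpha\beta}$, and
\begin{equation}
E_\beta y_\beta=\sum_\alpha M_{\alpha\beta}\,y_\alpha,\qquad y_\alpha^\dagger F_\alpha=\sum_\beta M_{\alpha\beta}\,y_\beta^\dagger .
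\label{cartan}
\end{equation}
Fix $\beta$. Complete the vectors $y_\alpha$, $\alpha\in J\setminus\{\beta\}$, to a basis by adding constant vectors. This takes $D-|J|+1\geq2$ of them. The dual basis consists of covectors $\theta^\alpha$, dual to the $y_\alpha$, and at least two further covectors $\sigma,\tau$. All of these are independent of $y_\beta$. Applying $\sigma$ and $\tau$ to the first relation in \eq{cartan} gives
\begin{equation}
M_{\beta\beta}=\frac{\sigma E_\beta y_\beta}{\sigma y_\beta}=\frac{\tau E_\beta y_\beta}{\tau y_\beta}.
\end{equation}
The numerators and denominators are linear forms in $y_\beta$, and the two denominators are not proportional. By unique factorisation, $\sigma y_\beta$ divides $\sigma E_\beta y_\beta$. So $\lambda_\beta\equiv M_{\beta\beta}$ is independent of $y_\beta$. Applying $\theta^\alpha$ instead, we get
\begin{equation}
M_{\alpha\beta}=\theta^\alpha(E_\beta-\lambda_\beta\mathbf{1})\,y_\beta\qquad(\alpha\neq\beta),
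\end{equation}
which is linear in $y_\beta$. The same reasoning, applied to the second relation in \eq{cartan}, shows that $M_{\alpha\beta}$ is linear in $y_\alpha$. Thus $M_{\alpha\beta}=y_\alpha^\dagger X_{\alpha\beta}y_\beta$ with $X_{\alpha\beta}$ independent of both vectors.

Substituting in \eq{cartan}, we see that the two sides of the second formula in \eq{std} agree when acting on $y_\beta$. Neither side depends on $y_\beta$, so they are equal. The first formula follows in the same way.

\medskip
\noindent\textit{Step 2: the effect of $\xi$.} Suppose in addition that $E_\beta\xi=0$ for every $\beta$. Then \eq{std} gives
\begin{equation}
\lambda_\beta\,\xi+\sum_{\alpha\neq\beta}\big(y_\alpha^\dagger X_{\alpha\beta}\xi\big)\,y_\alpha=0 .
\end{equation}
By linear independence, $\lambda_\beta=0$ and $y_\alpha^\dagger X_{\alpha\beta}\xi=0$. Since $X_{\alpha\beta}$ is independent of $y_\alpha$, we conclude that
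\begin{equation}
\lambda_\beta=0,\qquad X_{\alpha\beta}\,\xi=0 .
\label{kill}
\end{equation}

\medskip
\noindent\textit{Step 3: iteration.} By a \textit{word} I mean an ordered list of distinct labels. A \textit{family of level $k$} is a collection of matrices $P_W$, one for each word $W$ of length $k$, with three properties. The matrix $P_W$ is independent of the vectors whose labels occur in $W$; it annihilates $\xi$; and for every word $U$ of length $k-1$,
\begin{equation}
\sum_{\alpha\notin U}A_\alpha P_{\alpha U}=\sum_{\beta\notin U}P_{U\beta}A_\beta .
\label{level}
\end{equation}
In this language \eq{fi} is a family of level one.

Given a family of level $k$, apply Steps 1 and 2 to \eq{level} for each $U$. Here $J$ is the set of labels not in $U$, and $F_\alpha=P_{\alpha U}$, $E_\beta=P_{U\beta}$. Call the resulting matrices $X_{\alpha\beta}=P_{\alpha U\beta}$. This is unambiguous, because a word of length $k+1$ has exactly one decomposition $\alpha U\beta$. Any word $W$ of length $k$ can be written both as $\alpha U$ and as $U'\beta$, so the two formulas in \eq{std}, together with \eq{kill}, give
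\begin{equation}
P_W=\sum_{\beta\notin W}P_{W\beta}A_\beta=\sum_{\alpha\notin W}A_\alpha P_{\alpha W}.
\label{rec}
\end{equation}
The second equality and \eq{kill} show that the new matrices form a family of level $k+1$. We can continue until $k=N$, where the sums in \eq{rec} are empty and every $P_W$ is zero. Reading \eq{rec} backwards, all the lower levels vanish as well. In particular $P_\alpha=0$, and Lemma 1 is proved.\footnote{The bound $N\leq D-1$ is the best possible for \eq{fi}. For $N=D$, take $z\neq0$ orthogonal to $\xi$ and let $\Delta_\alpha$ be the determinant of $y_1,\dots,y_D$ with $y_\alpha$ replaced by $z$. By Cramer's rule, $P_\alpha=\Delta_\alpha\,zz^\dagger\prod_{\beta\neq\alpha}(z\cdot y_\beta)$ is a nonzero solution. This does not show that the bound in Lemma 1 is optimal, since these matrices need not be of the form in \eq{pdef}.}

\subsection{Tensors without derivatives of the curvature}

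Lemma 2 is the four-index counterpart of Lovelock's theorem and belongs to the setting of refs.~\cite{love,navarro}. I include a proof to make it clear that parity violating terms are covered. It is similar to the argument for two indices in Proposition 2.3 of ref.~\cite{third}.

Let $\hat Q$ be the multilinear map associated with $Q_r$, and put
\begin{equation}
\Phi(y_1,\dots,y_{2r+2})=\hat Q_{abcd}(B_1,\dots,B_r)\,u_0^av_0^bu_0^cv_0^d,
\end{equation}
where the $y$'s are $u_0,v_0,\dots,u_r,v_r$ in this order. This polynomial is quadratic in each vector and determines $Q_r$. The polarised form of \eq{symr} says that $\hat Q(B_1,\dots,B_r)$ has zero contraction with $u_j$ for $j\geq1$. Since $B(u,v)=B(v,u)$, the same holds for $v_j$. Hence $\Phi$ is unchanged if we add to $y_1=u_0$ a multiple of any other $y_\beta$; for $y_\beta=v_0$ this follows from antisymmetry.

Thus $y_\beta\cdot\partial/\partial y_1$ annihilates $\Phi$. This operator and $y_1\cdot\partial/\partial y_\beta$ generate an algebra $sl(2)$, for which $\Phi$ has weight zero, because its degrees in $y_1$ and $y_\beta$ are equal. A highest weight vector of weight zero in a finite dimensional representation is invariant. So the second operator annihilates $\Phi$ too. As $\beta$ varies these operators generate $sl(2r+2)$. Taking the degree of $\Phi$ into account, a linear substitution $S$ among the $y$'s must multiply $\Phi$ by $(\det S)^2$.

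It follows that $\Phi$ vanishes on linearly dependent vectors, and hence identically if $2r+2>D$. Otherwise, the ratio of $\Phi$ to the Gram determinant $\det(y_\alpha\cdot y_\beta)$ depends only on the subspace spanned by the $y$'s. The ratio is invariant under the connected Lorentz group, which has an open orbit among these subspaces. It is therefore constant on an open set, and the polynomial $\Phi$ is a constant multiple of the Gram determinant. By \eq{qm}, the tensor $Q_{(r+1)}$ gives a nonzero multiple of the same determinant. This proves Lemma 2.

\section{Other solutions in a fixed dimension}
\label{sss:exotic}

It is natural to suspect that the remainder in \eq{main} is always zero and that the restriction on the degree is a defect of the proof. This is not so. \textit{For every $D\geq5$ there are infinitely many linearly independent polynomial tensors which obey the postulate and are not Lovelock tensors.} The construction is a counting argument of the kind used for underdetermined linear differential equations (see Sec.~2.3.8 of ref.~\cite{gromov}). Again I take $\kappa=0$.

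The divergence of $Q^{abcd}$ lies in the space $\mathcal{W}$ of tensors $H^{bcd}$ which are antisymmetric in $c,d$ and have vanishing cyclic sum. We have
\begin{equation}
\dim V_0=\frac{D^2(D^2-1)}{12},\qquad \dim\mathcal{W}=\frac{D(D^2-1)}{3},
\end{equation}
so there are more unknowns than equations when $D>4$. Consider the ansatz
\begin{equation}
Q^{abcd}=\sum_{k=0}^{K}\nabla_{e_1}\cdots\nabla_{e_k}\left(f\,T_k^{abcd\,e_1\dots e_k}\right),
\label{ansatz}
\end{equation}
where $f$ is a scalar and $T_k$ is symmetric in the $e$'s and has the curvature symmetries in $abcd$. Contract the divergence with a compactly supported field $H_{bcd}$ in $\mathcal{W}$ and integrate by parts. We find that $Q$ is conserved, for every $f$, provided
\begin{equation}
\sum_{k=0}^K(-1)^k\,T_k^{abcd\,e_1\dots e_k}\nabla_{e_1}\cdots\nabla_{e_k}\nabla_aH_{bcd}=0
\label{adj}
\end{equation}
for all $H$. By the Ricci identity, the left side is linear in the symmetrised derivatives of $H$ of orders $0$ to $K+1$, with coefficients linear in $T$ and polynomial in the $\cR_j$. Setting these coefficients to zero gives homogeneous linear \textit{algebraic} equations for $T$. The ratio of the number of unknowns to the number of equations is
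\begin{equation}
\frac{\dim V_0\,\binom{K+D}{D}}{\dim\mathcal{W}\,\binom{K+1+D}{D}}=\frac{D}{4}\,\frac{K+1}{K+1+D}.
\end{equation}
This exceeds unity when $(D-4)(K+1)>4D$. We can take $K=20$ for all $D\geq5$, and $K=4$ for $D>20$.

We need a solution which is covariant and polynomial. Let $Z^{(i)}_a$, for $i=0,\dots,D-1$, be the vector obtained by contracting $\cR_{2i+1}$ in the pattern of $\nabla_a\Box^iR$, where $R$ is the scalar curvature. On $\xi^{\otimes(2i+1)}\otimes B(\xi,v)$ it takes the value $2\xi_a(\xi^2)^i[\xi^2v^2-(\xi\cdot v)^2]$. These vectors can therefore be assigned arbitrary independent values, and they form a basis for generic values of the $\cR_j$.

Use their tensor products to form bases for the $T$'s and for the symmetrised derivatives of $H$. Write $T=\sum t^IT_I$ in the first basis and evaluate \eq{adj} on the second. We obtain a linear system for the $t^I$, with more unknowns than equations, whose coefficients are polynomial scalars. Polynomial scalars form an integral domain, so Cramer's rule gives a nonzero solution in which the $t^I$ are polynomial scalars as well. The resulting $T$ is nonzero and satisfies \eq{adj} wherever the $Z^{(i)}$ form a basis. Being polynomial, it does so everywhere.

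Finally, let $k$ be the largest index with $T_k\neq0$. Take $f$ to be the contraction of $\cR_{2l}$ in the pattern of $\Box^lR$, with $2l$ larger than the index of every $\cR_j$ occurring in $T$. The highest variable in \eq{ansatz} is then $\cR_{2l+k}$, and it enters only through $T_k\nabla^kf$. Its coefficient, evaluated on $\xi^{\otimes(2l+k)}\otimes B(\xi,v)$, is
\begin{equation}
2(\xi^2)^l\left[\xi^2v^2-(\xi\cdot v)^2\right]T_k^{abcd\,e_1\dots e_k}\xi_{e_1}\cdots\xi_{e_k}\neq0 .
\end{equation}
So $Q$ is not a Lovelock tensor, and different values of $l$ give linearly independent solutions.

For $K=4$ there are $O(D^8)$ equations, whose coefficients have degree bounded independently of $D$. The $t^I$ are minors of this system and have degree $O(D^8)$. If $d(D)$ is the lowest degree at which a purely metric solution can depart from the Lovelock tensors, we have therefore shown that
\begin{equation}
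\left\lfloor\frac{D+1}{2}\right\rfloor\leq d(D)\leq CD^8\qquad(D\geq5)
\label{window}
\end{equation}
with an absolute constant $C$.

\section{Conclusions}

The holographic postulate is a differential equation for $Q^{abcd}$, and near flat spacetime it appears to have a great many solutions. Its strength lies in the algebraic condition in \eq{integ}, which is invisible at the linear level and which singles out the undifferentiated curvature from all other variables. \textit{Two conclusions follow which could not be drawn from the first terms of the expansion.}

(1) As a principle formulated for all dimensions, the postulate does determine the theory, up to one coupling constant for each power of the curvature. The absence of derivatives of the curvature, the second order character of the field equations and the absence of matter fields from $Q^{abcd}$ are all derived. The holographic identities and the thermodynamic interpretation established for Lovelock Lagrangians \cite{ayan,review} consequently apply to every term in such an expansion. The same theorem determines the conserved tensors which can be used in the entropy functional of ref.~\cite{aseem}.

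(2) In one fixed dimension $D\geq5$, the postulate does not determine $Q^{abcd}$ to all orders. It does so through $D+1$ derivatives, and through degree $\lfloor(D-1)/2\rfloor$ in the curvature with any number of derivatives. In ten dimensions, for example, this fixes every vertex with up to six gravitons.

I have not found the exact value of $d(D)$, and I do not claim that either bound in \eq{window} is sharp. Nor have I shown that the tensors of Sec.~\ref{sss:exotic} change the field equations; they are counterexamples to the uniqueness of $Q^{abcd}$, and their Lagrangians would have to be examined separately. Any such change is confined to vertices with more than $\lfloor(D+3)/2\rfloor$ gravitons.

\end{document}
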